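\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\sO{{\mathcal O}}
\newcommand\PP{{\mathbb P}}
\newcommand\fm{{\mathfrak m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\RHom}{RHom}

\begin{document}
\title{Evans--Griffith Splitting Conditions without First Cohomology on Projective and Multiprojective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\def\thefootnote{}
\footnote{keywords: vector bundles; splitting criteria; multiprojective spaces; syzygy theorem.}

\begin{abstract}
We prove that, in characteristic zero, a vector bundle of rank $r<n$ on $\PP^n$ splits if its cohomology modules $H^2_*,\dots,H^r_*$ vanish. Nothing is assumed about $H^1_*$ or about the cohomology above degree $r$. The result is a case of a more general criterion, and it has versions on multiprojective spaces, toric varieties and Grassmannians.
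\end{abstract}

\section{Introduction}\label{S1}

For a vector bundle $E$ on $\PP^n$ put $H^i_*(E)=\bigoplus_t H^i(E(t))$. Horrocks \cite{Ho} proved that $E$ \emph{splits}, that is, it is a direct sum of line bundles, if and only if $H^i_*(E)=0$ for $0<i<n$. Hartshorne's conjecture \cite{Ha} predicts that in rank two and for $n\geq 7$ none of these conditions is needed. So one would like to know which of them can be dropped when the rank $r$ is smaller than $n$. There are two classical answers.
\begin{itemize}
\item Evans and Griffith \cite{EG} dropped the conditions above the rank: $E$ splits if $H^i_*(E)=0$ for $1\leq i\leq r-1$. Ein \cite{E} deduced this from Castelnuovo--Mumford regularity and the Le Potier vanishing theorem.
\item Mohan Kumar, Peterson and Rao \cite{KPR} dropped the two outer conditions: if $r<n-1$, then $E$ splits if $H^i_*(E)=0$ for $2\leq i\leq n-2$. For even $n$ they also allow $r=n-1$.
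\end{itemize}
The first proof needs the vanishing of $H^1_*(E)$. The second one uses exterior powers of a monad of split bundles, so it needs all the $n-3$ inner conditions, whatever the rank is. Malaspina and Rao \cite{MR} have excluded some further patterns of cohomology in rank two. For Horrocks type criteria on multiprojective spaces, see \cite{CM,BM,EES}. Ballico and Malaspina \cite{BM} also extended the regularity proof of the Evans--Griffith criterion to $\PP^n\times\PP^m$, and their paper is our starting point.

We show that the two reductions can be made at the same time.

\begin{theorem}\label{t1}
Let $E$ be a vector bundle of rank $r<n$ on $\PP^n$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $H^i_*(E)=0$ for $2\leq i\leq r$.
\item[(ii)] $E$ is a direct sum of line bundles.
\end{enumerate}
\end{theorem}

Like the criterion of Evans and Griffith, this asks for the vanishing of $r-1$ consecutive modules. We give such a condition a name.

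\begin{definition}\label{d1}
Let $b\geq 0$. A vector bundle $E$ of rank $r\geq1$ \emph{has a gap at $b$} if $H^i_*(E)=0$ for $b<i<b+r$.
\end{definition}

\begin{theorem}\label{t2}
Let $E$ be a vector bundle of rank $r$ on $\PP^n$ and let $0\leq b\leq n-r$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] $E$ has a gap at $b$, and $\sum_{i=1}^b(-1)^ih^i(E(t))\leq 0$ for every integer $t$.
\item[(ii)] $E$ is a direct sum of line bundles.
\end{enumerate}
\end{theorem}

The inequality is empty for $b=0$, where we recover Evans--Griffith. It is automatic for $b=1$, where we get Theorem \ref{t1}. In general it shows that no vanishing is needed in the odd degrees below the gap. On multiprojective spaces we obtain the following criterion.

\begin{theorem}\label{t3}
Let $E$ be a vector bundle of rank $r<\min_j n_j$ on $X=\PP^{n_1}\times\dots\times\PP^{n_s}$. The following conditions are equivalent:
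\begin{enumerate}
\item[(i)] $H^i(E(t_1,\dots,t_s))=0$ for $2\leq i\leq r$ and all integers $t_1,\dots,t_s$.
\item[(ii)] $E$ is a direct sum of line bundles.
\end{enumerate}
\end{theorem}

In Section \ref{S2} we attach a minimal complex of free modules to a bundle with a gap. We prove that the twists occurring in it are exactly the Chern roots of the bundle. The reason is that the top Chern class of $E$ annihilates the groups $H^q(E\otimes\Omega^p)$, while the gap produces classes in these groups which the $r$-th power of the hyperplane class does not annihilate.

In Section \ref{S3} we find a nowhere vanishing section at the largest Chern root and prove the three theorems. We also treat limits of split bundles and bound the codimension of the degeneracy locus of a complex. We end with the extension to toric varieties and Grassmannians.

These results do not settle Hartshorne's conjecture. We have also not been able to remove the inequality from Theorem \ref{t2} in general; see Remark \ref{open}.

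The base field $k$ is algebraically closed of characteristic zero. The characteristic is used in Proposition \ref{p1} and Lemma \ref{zero}.

\section{Gaps and Chern Classes}\label{S2}

In order to treat all our varieties together, we work on open subsets of a projective space. Let $S=k[x_1,\dots,x_N]$ have its standard grading, and let $\fm=(x_1,\dots,x_N)$. Fix a homogeneous ideal $B\subseteq\fm$ of height $c\geq2$, and put
$$\widehat U=\Spec S\setminus V(B),\qquad U=\widehat U/\mathbb G_m\subseteq\PP^{N-1}.$$
For $U=\PP^n$ we take $B=\fm$ and $c=n+1$. We use the notation $H^i_*(E)$ and Definition \ref{d1} for bundles on $U$ as well.

By a \emph{free complex} we mean a bounded cochain complex of finitely generated free $S$-modules. A graded free complex $F$ is \emph{minimal} if its differential is zero modulo $\fm$. We write $\widetilde F$ for the associated complex of bundles on $U$. For every free complex $F$ there is an exact sequence
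\begin{equation}\label{loc}
\dots\to H^i_B(F)\to H^i(F)\to H^i(\widehat U,F)\to H^{i+1}_B(F)\to\dots,
\end{equation}
and in the graded case $H^i(\widehat U,F)=\bigoplus_tH^i(U,\widetilde F(t))$. If $K$ is a free complex concentrated in degrees $\geq -g$, then filtering $K$ by its terms gives
\begin{equation}\label{tensor}
H^i_B(F)=0\ \text{ for } i\leq e\quad\Longrightarrow\quad H^i_B(F\otimes K)=0\ \text{ for } i\leq e-g.
\end{equation}
Finally $H^i_B(S)=0$ for $i<c$, so
\begin{equation}\label{line}
H^0_*(\sO_U)=S,\qquad H^i_*(\sO_U)=0\ \text{ for } 1\leq i\leq c-2.
\end{equation}

The first lemma is a form of Horrocks' construction \cite{Ho}.

\begin{lemma}\label{complex}
Let $E$ be a vector bundle of rank $r$ on $U$ with a gap at $b$, where $b+r<c$. There is a minimal graded free complex $F$ such that:
\begin{enumerate}
\item[(i)] $F^i=0$ for $i>b$, and $\widetilde F$ is quasi-isomorphic to $E$;
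\item[(ii)] $H^i_B(F)=0$ for $i\leq b+r$;
\item[(iii)] $H^i(F)=H^i_*(E)$ for $i\leq b$.
\end{enumerate}
In particular $h^i(E(t))$ is finite for $i\leq b$.
\end{lemma}

\begin{proof}
Choose a finitely generated graded module whose sheaf on $U$ is $E^\vee$, and let $G$ be the dual of a finite graded free resolution of it. Then $G$ lies in degrees $\geq0$ and $\widetilde G$ is quasi-isomorphic to $E$. In particular $H^i(G)$ is supported on $V(B)$ for $i>0$. By (\ref{tensor}) we have $H^i_B(G)=0$ for $i<c$. Hence $H^i(G)=H^i_*(E)$ for $i\leq c-2$, and so $H^i(G)=0$ for $b<i<b+r$.

Let $F$ be the minimal graded free resolution of the truncation $\tau_{\leq b}G$. It is bounded because $S$ is regular, and it satisfies (i). Consider the triangle
$$F\to G\to\tau_{>b}G\to F[1].$$
The cohomology of $\tau_{>b}G$ is supported on $V(B)$ and lies in degrees $\geq b+r$. Thus $H^i_B(\tau_{>b}G)=H^i(\tau_{>b}G)=0$ for $i<b+r$. Since $b+r<c$, this gives (ii). Part (iii) follows from (ii) and (\ref{loc}).
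\end{proof}

We take Chern classes in Hodge cohomology, so that $c_j(E)\in H^j(\Omega^j)$. The next lemma is a formal consequence of two classical facts, Atiyah's description of $c_1$ \cite{At} and Le Potier's isomorphism \cite{LP}. We give the proof to make clear that properness is not needed.

\begin{lemma}\label{top}
Let $E$ be a vector bundle of rank $r$ on a smooth variety $X$. For all $p$ and $q$ the cup product
$$c_r(E):H^q(X,E\otimes\Omega^p_X)\longrightarrow H^{q+r}(X,E\otimes\Omega_X^{p+r})$$
is zero.
\end{lemma}

\begin{proof}
First let $E=L$ be a line bundle. Choose generators $e_i$ of $L$ on an affine open cover, with $e_j=g_{ij}e_i$, and set $\nabla_i(\omega\, e_i)=d\omega\, e_i$. Then $\nabla_i-\nabla_j$ is the wedge product with $d\log g_{ij}$. Given a \v Cech $q$-cocycle $\alpha$ with values in $L\otimes\Omega^p_X$, put $\beta_{i_0\dots i_q}=\nabla_{i_0}\alpha_{i_0\dots i_q}$. The cocycle condition gives
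$$(\delta\beta)_{i_0\dots i_{q+1}}=(\nabla_{i_1}-\nabla_{i_0})\,\alpha_{i_1\dots i_{q+1}}=-\,d\log g_{i_0i_1}\wedge\alpha_{i_1\dots i_{q+1}}.$$
So $c_1(L)\cup\alpha$ is a coboundary.

In general let $\pi:Y\to X$ be the bundle of rank one quotients of $E$, with tautological sequence $0\to Q\to\pi^*E\to L\to0$. We have $R\pi_*L=E$. For $j>0$ the bundle $\Omega^j(1)$ on $\PP^{r-1}$ has no cohomology, so $R\pi_*(L\otimes\Omega^j_{Y/X})=0$. The bundle $\Omega_Y^p$ is filtered with quotients $\pi^*\Omega_X^{p-j}\otimes\Omega^j_{Y/X}$. Therefore pull-back gives isomorphisms
$$H^q(X,E\otimes\Omega_X^p)\cong H^q(Y,L\otimes\Omega_Y^p).$$
They transform the product with $c_r(E)$ into the product with $\pi^*c_r(E)=c_{r-1}(Q)\,c_1(L)$, which is zero by the first case.
\end{proof}

\begin{proposition}\label{p1}
Let $E$ and $F$ be as in Lemma \ref{complex}. There are integers $w_1\geq\dots\geq w_r$ such that:
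\begin{enumerate}
\item[(i)] $S(w)$ is a direct summand of some $F^i$ if and only if $w\in\{w_1,\dots,w_r\}$;
\item[(ii)] for every integer $t$,
$$\sum_{i=0}^b(-1)^ih^i(E(t))=\sum_{j=1}^r\dim S_{w_j+t};$$
\item[(iii)] $E$ and $\bigoplus_j\sO(w_j)$ have the same class in the Grothendieck group of $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $F^i=\bigoplus_wS(w)^{\beta_{i,w}}$ and put $m_w=\sum_i(-1)^i\beta_{i,w}$, so that $\sum_wm_w=r$. Define integers $\gamma_j$ and a polynomial $P$ of degree $r$ by
$$\prod_w(1+wz)^{m_w}=\sum_{j\geq0}\gamma_jz^j,\qquad P(s)=\sum_{j=0}^r\gamma_j(-s)^{r-j}.$$
Let $h=c_1(\sO(1))\in H^1(U,\Omega^1_U)$. The Whitney formula gives $c_j(E)=\gamma_jh^j$. Hence
\begin{equation}\label{cr}
c_r(E(-w))=P(w)\,h^r\quad\text{for every integer }w.
\end{equation}

\emph{Step 1: if $\beta_{i,w}\neq0$, then $P(w)=0$.} For $p\geq0$ consider the truncated Koszul complex
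$$K_p:\qquad \textstyle\bigwedge^pS_1\otimes S(-p)\to\dots\to S_1\otimes S(-1)\to S,$$
placed in degrees $0,\dots,p$. Its sheafification is a right resolution of $\Omega^p_U$. Up to signs, $K_p[-1]$ is the subcomplex of $K_{p+1}$ obtained by omitting the first term. On $U$ the inclusion $K_p[-1]\to K_{p+1}$ is therefore the connecting morphism of
$$0\to\Omega_U^{p+1}\to\textstyle\bigwedge^{p+1}S_1\otimes\sO(-p-1)\to\Omega_U^p\to0.$$
This sequence is an exterior power of the Euler sequence, so its connecting morphism is the product with $\pm h$.

Let $\rho:K_p\to k[-p]$ be the reduction of the last term modulo $\fm$. It commutes with the above inclusions. Since the Koszul complex resolves $k$, the kernel of $\rho$ is quasi-isomorphic to a module $Z_p$ placed in degree $0$. As $F^j=0$ for $j>b$, we have $H^{b+1}(F\otimes Z_p)=0$. Thus
$$\rho:H^b(F\otimes K_p)\longrightarrow H^{b-p}(F\otimes k)=F^{b-p}\otimes k$$
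is surjective, the last equality being the minimality of $F$.

Take $p=b-i$. Since $\beta_{i,w}\neq0$, there is $\alpha\in H^b(F\otimes K_p)_{-w}$ with $\rho(\alpha)\neq0$. Consider the following diagram, which commutes up to sign:
$$\begin{array}{ccc}
H^b(F\otimes K_p)_{-w}&\xrightarrow{\ \ \iota\ \ }&H^{b+r}(F\otimes K_{p+r})_{-w}\\[3pt]
\downarrow&&\downarrow\\[3pt]
H^b(U,E(-w)\otimes\Omega^p_U)&\xrightarrow{\ \ h^r\ \ }&H^{b+r}(U,E(-w)\otimes\Omega_U^{p+r}).
\end{array}$$
Here $\iota$ is induced by the inclusion $K_p[-r]\to K_{p+r}$. We have $\rho(\iota\alpha)=\pm\rho(\alpha)\neq0$, so $\iota\alpha\neq0$. By Lemma \ref{complex}(ii) and (\ref{tensor}) we have $H_B^{b+r}(F\otimes K_{p+r})=0$, so the right vertical map is injective. Hence the bottom map is not zero. By Lemma \ref{top} and (\ref{cr}), its product with the integer $P(w)$ is zero. Since $k$ has characteristic zero, $P(w)=0$.

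\emph{Step 2: the multiplicities.} Write $P(s)=\prod_{j=1}^r(w_j-s)$ with $w_j\in\mathbb C$. Then
$$\prod_{j=1}^r(1+w_jz)\equiv\prod_w(1+wz)^{m_w}\pmod{z^{r+1}}.$$
Let $\mu_\lambda$ be the multiplicity of a root $\lambda$ of $P$, and put $m_\lambda=0$ if $\lambda\notin\mathbb Z$. By Step 1, only roots of $P$ contribute to the product on the right. Taking logarithms, and using $\sum m_w=r$ for the case $e=0$, we get
$$\sum_{P(\lambda)=0}(\mu_\lambda-m_\lambda)\,\lambda^e=0\qquad\text{for }0\leq e\leq r.$$
There are at most $r$ distinct roots, so the Vandermonde determinant shows that $m_\lambda=\mu_\lambda>0$ for each of them. Thus every root is an integer which occurs as a twist in $F$. This proves (i) and (iii). Moreover the Euler characteristic of the degree $t$ part of $F$ is $\sum_wm_w\dim S_{w+t}=\sum_j\dim S_{w_j+t}$. Together with Lemma \ref{complex}(iii) this gives (ii).
\end{proof}

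\section{Splitting Criteria for Vector Bundles}\label{S3}

We need one more lemma. It adapts the order ideal argument of Evans and Griffith \cite{EG} to complexes with terms in positive degrees. The use of Grauert--Riemenschneider vanishing in questions of this kind goes back to Roberts \cite{Ro}.

\begin{lemma}\label{zero}
Let $E$ and $F$ be as in Lemma \ref{complex}. Let $x\in F^0$ be a homogeneous cocycle of degree $-w$ with $x\notin\fm F^0$. Then the section of $E(-w)$ defined by $x$ vanishes nowhere on $U$.
\end{lemma}

\begin{proof}
Suppose that the zero locus is not empty. An irreducible component of it has codimension $g\leq r$. Let $Z\subseteq\Spec S$ be the closure of the cone over this component, with its reduced structure. It contains the origin. Let $f:Y\to Z$ be a projective resolution of singularities, regarded as a map to $\Spec S$, and put $K=R\Gamma(Y,\sO_Y)$.

The Grauert--Riemenschneider theorem \cite{GR} says that $R^jf_*\omega_Y=0$ for $j>0$. So Grothendieck duality gives
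$$K\cong\RHom_S\bigl(H^0(Y,\omega_Y),S\bigr)[g].$$
Dualizing a finite free resolution of $H^0(Y,\omega_Y)$, we see that $K$ is represented by a free complex in degrees $\geq-g$. Since $g\leq b+r$, Lemma \ref{complex}(ii) and (\ref{tensor}) give $H^0_B(F\otimes K)=0$. By (\ref{loc}) and the projection formula, the restriction map
$$H^0(Y,f^*F)\longrightarrow H^0(f^{-1}(\widehat U),f^*F)$$
is injective.

On $f^{-1}(\widehat U)$ the complex $f^*F$ is quasi-isomorphic to the pull-back of $E$, and $f^*x$ is the zero section of this bundle. Hence the class of $f^*x$ in $H^0(Y,f^*F)$ is zero. Restrict it to a closed point of $Y$ lying over the origin. We find that the class of $x$ in $H^0(F\otimes k)=F^0/\fm F^0$ is zero, a contradiction.
\end{proof}

\begin{theorem}\label{t4}
Let $E$ be a vector bundle of rank $r$ on $U$, and let $b\geq0$ with $b+r<c$. The following conditions are equivalent:
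\begin{enumerate}
\item[(i)] $E$ has a gap at $b$, and $\sum_{i=1}^b(-1)^ih^i(E(t))\leq0$ for every integer $t$.
\item[(ii)] $E\cong\bigoplus_{j=1}^r\sO(w_j)$ for some integers $w_j$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$. We use induction on $r$. Take $F$ and $w_1\geq\dots\geq w_r$ as in Lemma \ref{complex} and Proposition \ref{p1}. By part (ii) of that proposition and the inequality in (i),
$$h^0(E(-w_1))\ \geq\ \sum_{j=1}^r\dim S_{w_j-w_1}\ \geq\ 1.$$
So there is a non-zero cocycle $x\in F^0$ of degree $-w_1$. By Proposition \ref{p1}(i) the module $F^0$ is zero in degrees less than $-w_1$, hence $x\notin\fm F^0$. Lemma \ref{zero} now gives an exact sequence of vector bundles
$$0\to\sO(w_1)\to E\to E'\to0.$$
If $r=1$ we are done.

Let $r\geq2$. By (\ref{line}) we have $H^i_*(E')\cong H^i_*(E)$ for $1\leq i\leq c-3$, and in particular for $1\leq i\leq b+r-2$. Thus the bundle $E'$, of rank $r-1$, satisfies (i) with the same $b$. By induction it is a direct sum of bundles $\sO(t)$. Since $c\geq3$ we have $H^1_*(\sO_U)=0$, so the sequence splits.

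$(ii)\Rightarrow(i)$. This follows from (\ref{line}), because $b+r-1\leq c-2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Theorem \ref{t2} is the case $U=\PP^n$, $c=n+1$ of Theorem \ref{t4}. For $b=1$ its inequality reads $-h^1(E(t))\leq0$, and we get Theorem \ref{t1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
$(i)\Rightarrow(ii)$. Let $S$ be the multihomogeneous coordinate ring of $X$, graded by total degree, and take $\widehat U=\prod_j(\mathbb A^{n_j+1}\setminus\{0\})$. Then $c=1+\min_jn_j>r+1$. Let $E_U$ be the pull-back of $E$ under the projection $U\to X$. We have
$$H^i_*(E_U)=\bigoplus_{t_1,\dots,t_s}H^i(X,E(t_1,\dots,t_s)).$$
So $E_U$ has a gap at $1$, and by Theorem \ref{t4} the module $H^0_*(E_U)$ is free. This module is $\mathbb Z^s$-graded, so it has a multihomogeneous basis by Nakayama's lemma. Its sheaf on $X$ is $E$, which therefore splits.

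$(ii)\Rightarrow(i)$. This follows from the K\"unneth formula.
\end{proof}

\begin{remark}
Neither end of the range $2\leq i\leq r$ can be omitted from Theorem \ref{t1}. For odd $n\geq3$ the null correlation bundle has rank $r=n-1$, and $H^i_*=0$ for $2\leq i\leq r-1$. For $n\geq3$ Tango's construction \cite{Ta} gives a surjection $\sO^{2n-1}\to\Omega^1_{\PP^n}(2)$. Its kernel has rank $r=n-1$, with $H^2_*\neq0$ and $H^i_*=0$ for $3\leq i\leq r$.
\end{remark}

In two situations the position of the gap is irrelevant.

\begin{corollary}\label{c1}
Let $E$ be a vector bundle of rank $r$ on $\PP^n$ with a gap at some $b$, $0\leq b\leq n-r$. Then $E$ splits in each of the following cases:
\begin{enumerate}
\item[(a)] $r\geq n-3$;
\item[(b)] $E$ belongs to a family of vector bundles, over an irreducible base, whose general member splits.
\end{enumerate}
\end{corollary}

\begin{proof}
(a): By Serre duality $E^\vee$ has a gap at $n-r-b$. One of the numbers $b$ and $n-r-b$ is at most $1$, so Theorem \ref{t2} applies to $E$ or to $E^\vee$.

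(b): Chern classes are constant in the family and $r\leq n$. So by Proposition \ref{p1}(iii) the general member is $\bigoplus_j\sO(w_j)$. Semicontinuity gives $h^0(E(t))\geq\sum_j\dim S_{w_j+t}$. By Proposition \ref{p1}(ii) this is the inequality in Theorem \ref{t2}.
\end{proof}

The next corollary is an algebraic form of our result. For $a=0$ it is the classical bound on the height of an ideal of maximal minors. For $a=1$ it concerns monads, the case studied in \cite{Fl,KPR}.

\begin{corollary}\label{c2}
Let $a\geq0$, and let $0\to F^{-a}\to\dots\to F^0\to F^1\to0$ be a minimal graded free complex with $F^1\neq0$ and $r=\sum_i(-1)^i\operatorname{rank}F^i\geq1$. Let $\Sigma\subseteq\Spec S$ be the locus where the fibre of $F$ has cohomology in some degree other than $0$. Then
$$\operatorname{codim}\Sigma\leq r+a+1.$$
\end{corollary}

\begin{proof}
The set $\Sigma$ is a closed cone containing the origin. Let $B$ be its ideal, and suppose that $B$ has height $c\geq r+a+2$. On $U$ the complex is quasi-isomorphic to a vector bundle $E$ of rank $r$. By (\ref{tensor}) we have $H^i_B(F)=0$ for $i\leq r+1$, so $H^i_*(E)=H^i(F)$ for $i\leq r$. Hence $E$ has a gap at $1$, and it splits by Theorem \ref{t4}. Then $H^1(F)=H^1_*(E)=0$. This contradicts Nakayama's lemma, since $F$ is minimal and $F^1\neq0$.
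\end{proof}

We now extend Theorem \ref{t3} to other quotients. Let $G$ be a reductive group acting linearly on a vector space $V$. Assume that some one-parameter subgroup of $G$ gives positive weights to all the coordinates of $V$. Let $V^\circ\subset V$ be a $G$-stable open set whose complement has codimension $c$, and let $q:V^\circ\to X$ be a principal $G$-bundle. For a finite dimensional $G$-module $W$, let $\mathcal W$ be the associated vector bundle on $X$.

\begin{theorem}\label{t5}
Let $E$ be a vector bundle of rank $r$ on $X$, and let $b\geq0$ with $b+r<c$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] For every irreducible $G$-module $W$ we have $H^i(X,E\otimes\mathcal W)=0$ for $b<i<b+r$, and for the even $i$ with $0<i\leq b$.
\item[(ii)] $E$ is the bundle associated with a $G$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $q$ is affine and $q_*\sO=\bigoplus_WW^\vee\otimes\mathcal W$, where $W$ runs over the irreducible $G$-modules. So (i) says that $H^i(V^\circ,q^*E)=0$ for the listed values of $i$. Since $H^i(V^\circ,\sO)=0$ for $1\leq i\leq c-2$, we get $(ii)\Rightarrow(i)$.

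$(i)\Rightarrow(ii)$. Let $y_1,\dots,y_N$ be coordinates on $V$ of weights $d_1,\dots,d_N>0$, and define $\varphi:\Spec S\to V$ by $y_j=x_j^{d_j}$. This map is finite, faithfully flat and $\mathbb G_m$-equivariant. Put $\widehat U=\varphi^{-1}(V^\circ)$; its complement has codimension $c$. The equivariant bundle $\varphi^*q^*E$ descends to a bundle $E_U$ on $U$, and flat base change gives
$$H^i_*(E_U)=H^i(V^\circ,q^*E)\otimes_{k[V]}S.$$
Thus $E_U$ satisfies condition (i) of Theorem \ref{t4}, and $H^0_*(E_U)$ is free of finite rank. By faithful flatness the graded $k[V]$-module $M=H^0(V^\circ,q^*E)$ is finitely generated and projective, hence free.

As $G$ is reductive, $(y_1,\dots,y_N)M$ has a $G$-stable complement $W$ in $M$. By Nakayama's lemma the equivariant map $k[V]\otimes W\to M$ is an isomorphism. Restricting it to $V^\circ$ and descending to $X$, we get $E\cong\mathcal W$.
\end{proof}

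Taking $b=1$ we obtain the following two criteria.

\begin{corollary}\label{c3}
Let $E$ be a vector bundle of rank $r$ on $X$.
\begin{enumerate}
\item[(a)] Let $X$ be a smooth projective toric variety, and suppose that the irrelevant ideal of its Cox ring has height at least $r+2$. Then $E$ splits if and only if $H^i(E\otimes L)=0$ for $2\leq i\leq r$ and every line bundle $L$.
\item[(b)] Let $X$ be the Grassmannian of $d$-dimensional subspaces of $k^m$, with tautological subbundle $\mathcal S$, and suppose that $r<m-d$. Then $E$ is a direct sum of bundles $\mathbb S_\lambda\mathcal S(t)$ if and only if $H^i(E\otimes\mathbb S_\lambda\mathcal S(t))=0$ for $2\leq i\leq r$, every Schur functor $\mathbb S_\lambda$ and every integer $t$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a): Use Cox's presentation of $X$ \cite{Co}, with $G=\operatorname{Hom}(\operatorname{Pic}X,\mathbb G_m)$. The degree of divisors with respect to an ample class gives the required one-parameter subgroup.

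(b): Take $G=GL_d$ and $V=\operatorname{Hom}(k^d,k^m)$, and let $V^\circ$ be the set of injective maps. Here $c=m-d+1$.
\end{proof}

\begin{remark}\label{open}
In each inductive step of Theorem \ref{t4} the inequality is used only to show that $H^0(E(-w_1))\neq0$. Without it, Proposition \ref{p1} still gives $H^i(E(-w_1))\neq0$ for some even $i\leq b$. For $b\geq2$ our argument does not exclude that this happens only with $i>0$. This is the only step missing for a proof that a gap in any position forces $E$ to split.
\end{remark}

\end{document}
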